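\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\tP}{\tilde P_0}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Vp}{V_0^{A\perp}}
\newcommand{\QED}{\hspace*{\fill}\rule{2.5mm}{2.5mm}}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\QED\par\medskip}

\title{Sharp Spectral Estimates and Optimal Correction Formulas for Two-Level Domain Decomposition Methods with Inexact Coarse Solves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

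\tableofcontents

\begin{abstract}
The coarse problem of a two-level Schwarz method is often too large for a direct solver. Nataf bounded the spectrum of the GenEO preconditioner, and of a modified GenEO-2 preconditioner, when this problem is solved inexactly. We replace his constants by the best ones that can be deduced from the same quantities, and we bound every eigenvalue individually. We also settle the case he left open: the original GenEO-2 preconditioner is not robust with respect to inexact coarse solves, and we identify the coarse accuracy it requires. Finally, we find the smallest condition number that can be guaranteed with a given number of coarse solves, first with one application of the one-level preconditioner and then with arbitrarily many. The extreme eigenvalue bounds and the first of these optimality results are asymptotically attained by the GenEO method for a Poisson problem.
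\end{abstract}

\section{Introduction}
\label{sec:introduction}

Spectral coarse spaces make domain decomposition methods insensitive to the number of subdomains and to the coefficients of the equation. We consider two of them: GenEO~\cite{Spillane:2014,Dolean:2015}, designed for the additive Schwarz method, and GenEO-2~\cite{Haferssas:2017}, designed for local solves of Robin type. Their dimension grows with the number of subdomains, so that on large machines the coarse problem has to be solved approximately.

Let $A$ be a symmetric positive definite (SPD) matrix, $M^{-1}$ a one-level preconditioner and $Z$ a full rank matrix whose range is the coarse space $V_0$. The coarse matrix $E:=Z^TAZ$ is replaced by a matrix $\tilde E$, on which we make
\begin{assumption}
\label{ass:E}
The matrix $\tilde E$ is SPD and the eigenvalues of $\tilde E^{-1}E$ lie in $[\alpha,\beta]$, where $0<\alpha\le\beta$.
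\end{assumption}
We write $\epsilon_A:=\max(|1-\alpha|,|1-\beta|)$ and $\tP:=Z\tilde E^{-1}Z^TA$. The hybrid, or balancing, correction formula~\cite{Mandel:1993} then gives the preconditioner
\begin{equation}
\label{eq:hybrid}
\tilde M_2^{-1}:=Z\tilde E^{-1}Z^T+(I-\tP)\,M^{-1}\,(I-\tP^T)\,.
\end{equation}
Nataf~\cite{Nataf:2020} proved that the spectrum of $\tilde M_2^{-1}A$ lies in an interval $[c_T^N,c_R^N]$, where
\begin{equation}
\label{eq:natafT}
\frac1{c_T^N}=\frac1m+\frac{\big(1+\epsilon_A\sqrt{L/m}\,\big)^2}{\alpha}
\end{equation}
and $c_R^N$ is the larger root of
\begin{equation}
\label{eq:natafR}
(x-\beta)\big(x-L(1+\epsilon_A^2)\big)=\beta L\epsilon_A^2\,.
\end{equation}
Here $(m,L)=(1/(k_1\tau),k_0)$ for GenEO and $(m,L)=(\tau/k_1,k_0\gamma)$ for GenEO-2, where $k_0,k_1$ describe the decomposition and $\tau,\gamma$ are the thresholds of the local eigenvalue problems. For GenEO-2 his proof requires modified local solvers, and he leaves undecided whether the original method is robust. Our results are the following.

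\begin{itemize}
\item For the same two preconditioners, the spectrum lies in $[c_T,c_R]$ with
\begin{equation}
\label{eq:new}
\boxed{\ \frac1{c_T}=\max_{s\in\{\alpha,\beta\}}\frac{h(s)+\sqrt{h(s)^2-4ms}}{2ms}\,,\qquad
c_R=\max\big(L,\ \beta+L(1-\beta)^2\big)\ }
\end{equation}
and $h(s):=m+s+(L-m)(1-s)^2$ (Theorems~\ref{th:geneo} and~\ref{th:geneo2}). Both constants are strictly better than those of~\cite{Nataf:2020} when $\epsilon_A>0$, and they are optimal. They come from a bound on each eigenvalue which holds for a whole class of correction formulas (Theorem~\ref{th:main}).

\item The original GenEO-2 method is not robust. Its worst-case condition number stays bounded if and only if $\epsilon_A^2\mu$ does, where $\mu$ is a local eigenvalue that can grow like the contrast of the coefficients (Theorem~\ref{th:original} and Remark~\ref{rk:contrast}).

\item With one application of $M^{-1}$ and two coarse solves, which is the cost of~\eqref{eq:hybrid}, the best condition number estimate that a symmetric correction formula can have is
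\[
\frac Lm\,\frac{(\alpha+\beta)^2}{4\alpha\beta}\,.
\]
We find the optimal value for every even number of coarse solves (Theorem~\ref{th:opt1}), and for every number of coarse solves when applications of $M^{-1}$ are free (Theorem~\ref{th:opt2}).
\end{itemize}

As an illustration, take GenEO with $k_0=9$, $k_1=4$, $\tau=2$ and $[\alpha,\beta]=[1/2,3/2]$. The condition number estimate is about $729$ in~\cite{Nataf:2020}, about $406$ by~\eqref{eq:new} and $96$ for the optimal formula. With exact coarse solves it is $72$.

Optimality is meant in the worst case over all data that share the constants $m,L,\alpha,\beta$, see Definition~\ref{def:admissible}. This class is larger than that of finite element problems. For this reason, Annex~\ref{sec:annex} shows that \eqref{eq:new} and Theorem~\ref{th:opt1} remain sharp, up to a factor $1+O(1/\tau)$, for the actual GenEO method applied to a Poisson problem.

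The constants \eqref{eq:natafT}--\eqref{eq:natafR} were carried over to positive Maxwell equations in~\cite{Bootland:2020}. Non-symmetric preconditioners with a multiplicative coarse correction are analyzed in~\cite{Nataf:2024}, and multilevel versions of GenEO in~\cite{AlDaas:2021,Bastian:2021}. For deflation-type preconditioners, perturbations of the coarse matrix are studied in~\cite{Tang:2009,Zhao:2013}. When $\tilde E=E$, \eqref{eq:new} reduces to the known interval $[\min(1,m),\max(1,L)]$, see e.g.~\cite{Spillane:2021}.

The closest results outside domain decomposition are those of Notay~\cite{Notay:2007} and of Xu and Zhang~\cite{Xu:2022} on inexact two-grid cycles. They concern error propagators that are products of smoothing and coarse steps. With $T=M^{-1}A$, the error propagator of~\eqref{eq:hybrid} is $(I-\tP)(I-T)(I-\tP)+\tP-\tP^2$, which is not such a product when $\tilde E\ne E$. We do however borrow one inequality from these works, namely~\eqref{eq:twogrid}. The formulas that turn out to be optimal are multiplicative cycles with Chebyshev acceleration, a device that goes back to the algebraic multilevel iteration of Axelsson and Vassilevski~\cite{Axelsson:1989}. Their condition number estimates could also be obtained from the theory in~\cite{Notay:2007}. What is new in Section~\ref{sec:optimal} is the proof that no other formula does better.

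\section{Basic definitions}
\label{sec:definitions}

We keep the setting of~\cite{Nataf:2020}. The $n\times n$ matrix $A$ is the finite element matrix, in a basis $(\phi_k)_{k\in\mathcal N}$, of an SPD form $a_\Omega$ given by the integral over $\Omega$ of a nonnegative energy density. The domain is covered by subdomains $(\Omega_i)_{1\le i\le N}$ made of mesh cells, which may or may not overlap. Let $\mathcal N_i$ be the set of indices $k$ such that the support of $\phi_k$ meets $\Omega_i$ in a set of positive measure, and let $R_i$ be the restriction to $\mathcal N_i$. Diagonal matrices $D_i$ are given with $\sum_iR_i^TD_iR_i=I$. We denote by $\widetilde A^i$ the Neumann matrix, that is the matrix of $a_{\Omega_i}$ on $\mathcal N_i$, and we set
\[
\widehat A^i:=D_iR_iAR_i^TD_i\,,\qquad P_i:=R_i^T(R_iAR_i^T)^{-1}R_iA\,.
\]
Let $k_0:=\max_i\#\{j\ |\ R_jAR_i^T\ne0\}$, and let $k_1$ be the largest number of subdomains that share a cell.

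We write $(\bU,\bV)_A:=(A\bU,\bV)$. For $A$-symmetric operators, $F\preceq G$ means that $(F\bU,\bU)_A\le(G\bU,\bU)_A$ for all $\bU$. Eigenvalues $\lambda_1\le\dots\le\lambda_n$ are counted with multiplicity. Two standard inequalities~\cite[Chapter~7]{Dolean:2015} will be used:
\begin{equation}
\label{eq:k0k1}
\sum_{i=1}^N\|P_i\bU\|_A^2\le k_0\|\bU\|_A^2\,,\qquad
\sum_{i=1}^N(\widetilde A^iR_i\bU,R_i\bU)\le k_1\|\bU\|_A^2\,.
\end{equation}
The first follows by applying $\|\sum_iP_i\bU\|_A^2\le k_0\sum_i\|P_i\bU\|_A^2=k_0(\sum_iP_i\bU,\bU)_A$ to the eigenvectors of $\sum_iP_i$. The second holds cell by cell.

The coarse space has dimension $n_0$, and we assume $0<n_0<n$. Let $P_0:=ZE^{-1}Z^TA$ be the $A$-orthogonal projection on $V_0$, and $\Vp$ its kernel. The operator $\tP$ is $A$-symmetric, vanishes on $\Vp$ and satisfies $\tP Z=Z\tilde E^{-1}E$. Hence $V_0$ has an $A$-orthonormal basis $(\bX_k)$ with
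\[
\tP\bX_k=s_k\bX_k\,,\qquad 1\le k\le n_0\,,
\]
where the $s_k$ are the eigenvalues of $\tilde E^{-1}E$. Throughout, $M^{-1}$ is symmetric positive semi-definite. In spite of the notation, it may be singular.

\begin{definition}[Admissible data]
\label{def:admissible}
Let $0<m\le L$. Matrices $A,M^{-1},Z,\tilde E$ of any size are admissible if Assumption~\ref{ass:E} holds and $T:=M^{-1}A$ satisfies
\begin{itemize}
\item[(i)] $T\preceq L\,I$,
\item[(ii)] $(T\bU,\bU)_A\ge m\|\bU\|_A^2$ for all $\bU\in\Vp$.
\end{itemize}
\end{definition}

\begin{definition}[Correction formula]
\label{def:formula}
A correction formula is a pair of real polynomials $(f,g)$ with $f(0)=0$ and $g(0)=1$. It defines the symmetric preconditioner $M_{f,g}^{-1}:=f(\tP)A^{-1}+g(\tP)M^{-1}g(\tP)^T$, for which
\[
\boxed{\ M_{f,g}^{-1}A=f(\tP)+g(\tP)\,T\,g(\tP)\,.\ }
\]
\end{definition}
Since $f(0)=0$, no solve with $A$ is involved. The condition $g(0)=1$ only fixes the scaling of the preconditioner. The hybrid formula~\eqref{eq:hybrid} is $f(s)=s$, $g(s)=1-s$, and the additive formula is $f(s)=s$, $g=1$.

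To a correction formula we attach the $2\times2$ matrix
\begin{equation}
\label{eq:K}
K(s):=\begin{pmatrix}f(s)+(L-m)g(s)^2&\sqrt{m(L-m)}\,g(s)\\[.3em] \sqrt{m(L-m)}\,g(s)&m\end{pmatrix},
\end{equation}
whose characteristic polynomial is
\begin{equation}
\label{eq:chi}
\chi_s(\lambda)=(f(s)-\lambda)(m-\lambda)-\lambda(L-m)g(s)^2\,,
\end{equation}
and the two functions
\[
\varphi(s):=\lambda_{min}(K(s))\,,\qquad\psi(s):=f(s)+L\,g(s)^2\,.
\]
If $f(s)>0$, then $\det K(s)=mf(s)>0$ and $\chi_s(\min(f(s),m))\le0$, so that
\begin{equation}
\label{eq:phirange}
0<\varphi(s)\le\min(f(s),m)\,.
\end{equation}

\section{Sharp Estimates for GenEO}
\label{sec:geneo}

We use the GenEO coarse space in the form given in~\cite{Dolean:2015,Nataf:2020}.

\begin{definition}[GenEO coarse space]
\label{def:geneo}
For $1\le j\le N$, let $(\bV_{jk})_k$ be a basis of $\R^{\#\mathcal N_j}$ that is orthogonal for both semi-definite matrices $\widehat A^j$ and $\widetilde A^j$, so that
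\[
\widehat A^j\bV_{jk}=\tau_{jk}\,\widetilde A^j\bV_{jk}\,,
\]
with the usual convention $\tau_{jk}=+\infty$ on $\ker\widetilde A^j$. Given $\tau>0$, the space $V_0$ is spanned by the vectors $R_j^TD_j\bV_{jk}$ with $\tau_{jk}>\tau$.
\end{definition}
The one-level preconditioner is $M^{-1}=\sum_iR_i^T(R_iAR_i^T)^{-1}R_i$, so that $T=\sum_iP_i$.

The analysis in~\cite{Nataf:2020} constructs a stable decomposition of an arbitrary vector and estimates its coarse component by the triangle inequality. We only decompose vectors of $\Vp$. The coupling between $V_0$ and $\Vp$ is handled without loss by the next lemma. This lemma and the theorem that follows it hold for all admissible data.

\begin{lemma}
\label{th:key}
For admissible data, let $S:=L\,I-T$. For $0\le\theta\le1$,
\begin{equation}
\label{eq:twogrid}
S^{1/2}(I-\theta P_0)S^{1/2}\preceq(L-\theta m)\,I\,.
\end{equation}
Moreover, for $0<\lambda<m$,
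\begin{equation}
\label{eq:key}
T\succeq\lambda\,(I-P_0)-\frac{\lambda(L-m)}{m-\lambda}\,P_0\,.
\end{equation}
\end{lemma}
Inequality~\eqref{eq:twogrid} is a form of the two-grid estimate of~\cite{Notay:2007}, and we prove it by the splitting used in~\cite{Xu:2022}.

\medskip
\begin{proof}
We have $0\preceq S\preceq L\,I$ and, by (ii),
\[
\|S^{1/2}(I-P_0)S^{1/2}\|_A=\|(I-P_0)S(I-P_0)\|_A\le L-m\,.
\]
Let $G:=I-\theta P_0=(1-\theta)I+\theta(I-P_0)$. Then $\|S^{1/2}GS^{1/2}\|_A\le(1-\theta)L+\theta(L-m)$, which is~\eqref{eq:twogrid}.

Now take $\theta=\lambda/m<1$. The operators $G^{1/2}SG^{1/2}$ and $S^{1/2}GS^{1/2}$ have the same norm, hence
\[
S\preceq(L-\lambda)\,G^{-1}=(L-\lambda)(I-P_0)+\frac{m(L-\lambda)}{m-\lambda}\,P_0\,.
\]
Subtracting this from $L\,I$ gives~\eqref{eq:key}.
\end{proof}

\begin{theorem}[Bounds for every eigenvalue]
\label{th:main}
Consider admissible data and a correction formula with $f(s_k)>0$ for all $k$. Let $\varphi_1\le\dots\le\varphi_n$ be the numbers $\varphi(s_k)$ together with $n-n_0$ copies of $m$. Let $\psi_1\le\dots\le\psi_n$ be the numbers $\psi(s_k)$ together with $n-n_0$ copies of $L$. Then
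\begin{equation}
\label{eq:main}
\varphi_j\le\lambda_j(M_{f,g}^{-1}A)\le\psi_j\,,\qquad1\le j\le n\,.
\end{equation}
Given $A$, $Z$ and $\tilde E$, there is an admissible $M^{-1}$ for which all the upper bounds are equalities. If $2n_0\le n$, there is one for which the lower bounds are equalities for $1\le j\le n-n_0$.
\end{theorem}
\begin{proof}
The operators $f(\tP)$ and $g(\tP)$ commute with $P_0$. On $\Vp$ the first is zero and the second is the identity.

\smallskip
$\bullet$ Upper bounds\\
By (i), $M_{f,g}^{-1}A\preceq f(\tP)+L\,g(\tP)^2$. The eigenvalues of the right hand side are the $\psi_j$, and the min-max principle applies. Equality holds for $T=L\,I$.

\smallskip
$\bullet$ Lower bounds\\
Fix $j$ and $0<\lambda<\varphi_j$. By~\eqref{eq:phirange}, $\lambda<m$. Multiplying \eqref{eq:key} on both sides by $g(\tP)$, we get
\[
M_{f,g}^{-1}A-\lambda I\succeq\Big(f(\tP)-\lambda I-\frac{\lambda(L-m)}{m-\lambda}\,g(\tP)^2\Big)P_0\,.
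\]
The right hand side vanishes on $\Vp$ and has the eigenvalue $\chi_{s_k}(\lambda)/(m-\lambda)$ on $\bX_k$. This number can be negative only if $\varphi(s_k)<\lambda$, which happens for at most $j-1$ indices $k$. By the min-max principle, $\lambda_j(M_{f,g}^{-1}A)\ge\lambda$. We then let $\lambda$ tend to $\varphi_j$.

\smallskip
$\bullet$ Equality in the lower bounds\\
Choose $A$-orthonormal vectors $\bY_1,\dots,\bY_{n_0}$ in $\Vp$. On the plane with basis $(\bX_k,\bY_k)$, let $T$ have the matrix $ww^T$, where $w=(\sqrt{L-m},\sqrt m)^T$. On the $A$-orthogonal complement of these planes, let $T=m\,I$. Then $M^{-1}:=TA^{-1}$ is admissible, and $M_{f,g}^{-1}A$ has the matrix $K(s_k)$ on the $k$-th plane. The larger eigenvalue of $K(s_k)$ is at least its diagonal entry $m$. Hence the $n-n_0$ smallest eigenvalues of $M_{f,g}^{-1}A$ are $\varphi_1,\dots,\varphi_{n-n_0}$.
\end{proof}

We return to GenEO and verify Definition~\ref{def:admissible} with $L=k_0$ and $m=1/(k_1\tau)$.

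\medskip
$\bullet$ Condition (i)\\
Since $(T\bU,\bU)_A=\sum_i\|P_i\bU\|_A^2$, this is the first inequality in~\eqref{eq:k0k1}.

\medskip
$\bullet$ Condition (ii)\\
Let $\pi_j$ be the projection that keeps the components along the $\bV_{jk}$ with $\tau_{jk}>\tau$. For $\bU\in\Vp$, set $\bU_j:=R_j^TD_j(I-\pi_j)R_j\bU$. Expanding $R_j\bU$ in the basis $(\bV_{jk})_k$ gives $\|\bU_j\|_A^2\le\tau(\widetilde A^jR_j\bU,R_j\bU)$. Moreover $\bU-\sum_j\bU_j\in V_0$. Therefore, by the Cauchy-Schwarz inequality and~\eqref{eq:k0k1},
\[
\|\bU\|_A^2=\sum_{j=1}^N(\bU,\bU_j)_A=\sum_{j=1}^N(P_j\bU,\bU_j)_A\le(T\bU,\bU)_A^{1/2}\,\sqrt{k_1\tau}\,\|\bU\|_A\,.
\]

\begin{theorem}[GenEO]
\label{th:geneo}
Theorem~\ref{th:main} applies to GenEO with $L=k_0$ and $m=1/(k_1\tau)$. In particular, with the constants~\eqref{eq:new},
\begin{equation}
\label{eq:spec}
c_T\le\lambda(\tilde M_2^{-1}A)\le c_R\,.
\end{equation}
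Estimate~\eqref{eq:spec} holds for all admissible data, and each of its two bounds is attained by some admissible data.
\end{theorem}
\begin{proof}
For the hybrid formula, $K(s)$ has trace $h(s)$ and determinant $ms$. Thus $c_T=\min(\varphi(\alpha),\varphi(\beta))\le m$. Let $0\le\lambda<c_T$. The function $s\mapsto\chi_s(\lambda)$ is concave and positive at $\alpha$ and $\beta$, hence positive on $[\alpha,\beta]$. It follows that $\varphi\ge c_T$ on $[\alpha,\beta]$. The function $\psi$ is convex and $\psi(0)=L$, so that $\psi\le c_R$ on $[0,\beta]$. Theorem~\ref{th:main} now gives~\eqref{eq:spec}. Its equality cases, with $n=2$, $n_0=1$ and $s_1\in\{\alpha,\beta\}$, give the last assertion.
\end{proof}

\begin{remark}[Comparison with the earlier constants]
\label{rk:comparison}
The number $1/\varphi(s)$ is smaller than the trace of $K(s)^{-1}$. Hence, for $s\in[\alpha,\beta]$,
\[
\frac1{\varphi(s)}<\frac1m+\frac1s\Big(1+(1-s)^2\,\frac{L-m}m\Big)\le\frac1m+\frac{1+\epsilon_A^2L/m}{\alpha}\le\frac1{c_T^N}\,,
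\]
so that $c_T>c_T^N$. If $\epsilon_A>0$, the left hand side of~\eqref{eq:natafR} is smaller than its right hand side at $x=L(1+\epsilon_A^2)$ and at $x=\beta+L\epsilon_A^2$. Both points are thus below $c_R^N$, and $c_R<c_R^N$. The gain is not limited to a constant factor: for $[\alpha,\beta]=[1/t,t]$ and $t\to\infty$, we have $1/c_T\sim tL/m$ and $1/c_T^N\sim t^3L/m$.
\end{remark}

\begin{remark}
Three properties of the hybrid formula cannot be seen from \eqref{eq:natafT}--\eqref{eq:natafR}. First, $c_R=L$ whenever $\beta\le2-1/L$, however small $\alpha$ is. Second, if $\alpha>m$, the equation $\chi_s(\varphi(s))=0$ gives
\[
\frac m{c_T}\le1+\frac{L-m}{\alpha-m}\,\epsilon_A^2\,,
\]
so that the loss is of second order in $\epsilon_A$. Third, if $r$ eigenvalues of $\tilde E^{-1}E$ are allowed to lie outside $[\alpha,\beta]$, then by~\eqref{eq:main} at most $r$ eigenvalues of $\tilde M_2^{-1}A$ are below $c_T$ and at most $r$ are above $c_R$.
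\end{remark}

\section{Sharp Estimates for GenEO2}
\label{sec:geneo2}

The local solvers are now given by SPD matrices $B_i$, for instance of Robin type. Singular Neumann matrices are treated in Remark~\ref{rk:neumann}.

\begin{definition}[GenEO-2 coarse space, \cite{Haferssas:2017}]
For $1\le i\le N$, let $(\bV_{ik})_k$ and $(\bU_{ik})_k$ be $B_i$-orthonormal bases such that
\[
\widetilde A^i\bV_{ik}=\lambda_{ik}B_i\bV_{ik}\,,\qquad\widehat A^i\bU_{ik}=\mu_{ik}B_i\bU_{ik}\,.
\]
Given $\tau,\gamma>0$, let $V_{i,\tau\gamma}$ be spanned by the $\bV_{ik}$ with $\lambda_{ik}<\tau$ and the $\bU_{ik}$ with $\mu_{ik}>\gamma$. The coarse space is $V_0:=\sum_iR_i^TD_iV_{i,\tau\gamma}$.
\end{definition}

The original one-level preconditioner of~\cite{Haferssas:2017} and the modified one of~\cite{Nataf:2020} are respectively
\[
M_\circ^{-1}:=\sum_{i=1}^NR_i^TD_iB_i^{-1}D_iR_i\qquad\text{and}\qquad M^{-1}:=\sum_{i=1}^NR_i^TD_iB_i^\dag D_iR_i\,,
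\]
where
\begin{equation}
\label{eq:Bdag}
B_i^{-1}=\sum_k\bU_{ik}\bU_{ik}^T\,,\qquad B_i^\dag:=\sum_{k:\,\mu_{ik}\le\gamma}\bU_{ik}\bU_{ik}^T\,.
\end{equation}
In~\cite{Nataf:2020}, $B_i^\dag$ is multiplied on both sides by the Euclidean projection onto its range. Since $B_i^\dag$ is symmetric, these two factors have no effect and can be left out.

Let $T:=M^{-1}A$, $T_\circ:=M_\circ^{-1}A$ and $\bW_{ik}:=R_i^TD_i\bU_{ik}$. Then
\begin{equation}
\label{eq:forms}
(T\bU,\bU)_A=\sum_{\mu_{ik}\le\gamma}(\bU,\bW_{ik})_A^2\,,\qquad(T_\circ\bU,\bU)_A=\sum_{i,k}(\bU,\bW_{ik})_A^2\,.
\end{equation}
For fixed $i$, the vectors $\bW_{ik}$ lie in the range of $P_i$, are $A$-orthogonal and satisfy $\|\bW_{ik}\|_A^2=\mu_{ik}$. Bessel's inequality and~\eqref{eq:k0k1} give, for any weights $\omega_{ik}\ge0$,
\begin{equation}
\label{eq:bessel}
\sum_{i,k}\omega_{ik}(\bU,\bW_{ik})_A^2\le k_0\,\max_{i,k}(\omega_{ik}\mu_{ik})\,\|\bU\|_A^2\,.
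\end{equation}
We verify Definition~\ref{def:admissible} for the modified method, with $L=k_0\gamma$ and $m=\tau/k_1$.

\medskip
$\bullet$ Condition (i)\\
Apply \eqref{eq:bessel} with $\omega_{ik}=1$ if $\mu_{ik}\le\gamma$ and $\omega_{ik}=0$ otherwise.

\medskip
$\bullet$ Condition (ii)\\
As in~\cite{Nataf:2020}, let $p_i$ be the $B_i$-orthogonal projection on $V_{i,\tau\gamma}$. The $B_i$-distance from a local vector $\bV$ to $V_{i,\tau\gamma}$ is at most its distance to the span of the $\bV_{ik}$ with $\lambda_{ik}<\tau$. Expanding $\bV$ in the basis $(\bV_{ik})_k$, we obtain
\begin{equation}
\label{eq:local}
\tau\,\|(I-p_i)\bV\|_{B_i}^2\le(\widetilde A^i\bV,\bV)\,.
\end{equation}
Let $\bU\in\Vp$. The vector $(I-p_i)R_i\bU$ is $B_i$-orthogonal to the $\bU_{ik}$ with $\mu_{ik}>\gamma$, so it can be written $\sum_{k:\,\mu_{ik}\le\gamma}c_{ik}\bU_{ik}$. By \eqref{eq:local} and~\eqref{eq:k0k1}, $\sum c_{ik}^2\le(k_1/\tau)\|\bU\|_A^2$. Since $\bU-\sum c_{ik}\bW_{ik}\in V_0$, we have
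\[
\|\bU\|_A^2=\sum_{\mu_{ik}\le\gamma}c_{ik}(\bU,\bW_{ik})_A\le\sqrt{k_1/\tau}\,\|\bU\|_A\,(T\bU,\bU)_A^{1/2}\,.
\]
The data are thus admissible, which proves

\begin{theorem}[Modified GenEO-2]
\label{th:geneo2}
Theorem~\ref{th:main} and estimate~\eqref{eq:spec} hold for the modified GenEO-2 method with $L=k_0\gamma$ and $m=\tau/k_1$.
\end{theorem}
The comparison in Remark~\ref{rk:comparison} applies without change.

\begin{remark}
\label{rk:neumann}
Suppose that, for some $i$, $B_i=\widetilde A^i$ is singular and $\widehat A^i$ is definite. Set $\mu_{ik}=+\infty$ on $\ker B_i$ and define $B_i^\dag$ by~\eqref{eq:Bdag}. Let $V_{i,\tau\gamma}$ be spanned by the $\bU_{ik}$ with $\mu_{ik}>\gamma$, and let $p_i$ be the projection on this space parallel to the other eigenvectors. Then \eqref{eq:local} holds for $\tau\le1$, and Theorem~\ref{th:geneo2} follows for such $\tau$ by the same proof.
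\end{remark}

\paragraph{The original method}
Let $\mu:=\max_{i,k}\mu_{ik}$. We assume $\mu>\gamma$, since otherwise the two methods coincide. The upper bound given for the original method in~\cite{Nataf:2020} depends on $\mu$. We show that this dependence cannot be removed, whatever the problem and the correction formula.

\begin{theorem}[Original GenEO-2]
\label{th:original}
Fix the problem, the decomposition and the thresholds, and let $L=k_0\gamma$, $m=\tau/k_1$. Let $(f,g)$ be a correction formula with $f>0$ on $[\alpha,\beta]$, and let $\bar f$ and $\bar g$ be the maxima of $f$ and $|g|$ on this interval. Let $\kappa_\circ$ be the supremum of the condition number of
\[
K_\circ:=f(\tP)+g(\tP)\,T_\circ\,g(\tP)
\]
over all $\tilde E$ that satisfy Assumption~\ref{ass:E}. Then
\begin{equation}
\label{eq:original}
\frac{\mu\,\bar g^2}{k_0\gamma}\le\kappa_\circ\le\frac{\max(k_0\gamma,\ \bar f+k_0\,\mu\,\bar g^2)}{\min_{[\alpha,\beta]}\varphi}\,.
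\end{equation}
\end{theorem}
\begin{proof}
Let $\omega_{ik}:=\gamma/\max(\gamma,\mu_{ik})$, and split the second sum in~\eqref{eq:forms} with the weights $\omega_{ik}$ and $1-\omega_{ik}$. By~\eqref{eq:bessel}, the first part is at most $k_0\gamma\|\bU\|_A^2$. The second part only involves vectors $\bW_{ik}$ that lie in $V_0$. We may therefore replace $\bU$ by $P_0\bU$ in it, and it is at most $k_0(\mu-\gamma)\|P_0\bU\|_A^2$. Hence
\[
T\preceq T_\circ\preceq k_0\gamma\,(I-P_0)+k_0\mu\,P_0\,.
\]
The first inequality and Theorem~\ref{th:geneo2} give $\lambda_{min}(K_\circ)\ge\min_{[\alpha,\beta]}\varphi$. The second gives $\lambda_{max}(K_\circ)\le\max(k_0\gamma,\bar f+k_0\mu\bar g^2)$. This proves the upper bound.

The second inequality, tested on $\Vp$, also gives $\lambda_{min}(K_\circ)\le k_0\gamma$. Choose $s\in[\alpha,\beta]$ with $|g(s)|=\bar g$ and take $\tilde E=E/s$, so that $\tP=sP_0$. Let $\bW=\bW_{ik}$ with $\mu_{ik}=\mu$. Then $\bW\in V_0$ and, by~\eqref{eq:forms},
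\[
(K_\circ\bW,\bW)_A\ge\bar g^2\,(T_\circ\bW,\bW)_A\ge\bar g^2\|\bW\|_A^4=\mu\,\bar g^2\|\bW\|_A^2\,.
\]
Thus $\lambda_{max}(K_\circ)\ge\mu\bar g^2$, which proves the lower bound.
\end{proof}

For the hybrid formula, $\bar g=\epsilon_A$. Consider a family of problems in which $k_0,k_1,\tau,\gamma$ are fixed and $\beta$, $1/\alpha$ are bounded. By~\eqref{eq:original}, $\kappa_\circ$ is bounded on this family if and only if $\epsilon_A=O(\mu^{-1/2})$.

\begin{remark}[A counterexample to robustness]
\label{rk:contrast}
Consider the diffusion equation with piecewise linear elements, a fixed overlapping decomposition and $\tau\le1\le\gamma$. Let $B_i$ be the sum of $\widetilde A^i$ and a Robin mass matrix on $\partial\Omega_i\setminus\partial\Omega$. Suppose that $\Omega_1$ does not touch the Dirichlet boundary and contains a cell, away from $\partial\Omega_1$, on whose vertices $D_1$ is not constant. Take the diffusion coefficient equal to $\rho$ in this cell and to $1$ elsewhere.

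For the constant vector $\mathbf 1$, the number $(B_1\mathbf 1,\mathbf 1)$ does not depend on $\rho$, even if the Robin parameter is scaled by the coefficient on $\partial\Omega_1$. On the other hand, $(\widehat A^1\mathbf 1,\mathbf 1)$ grows linearly with $\rho$. Hence $\mu\ge c\rho$ for some $c>0$.

Our standing hypothesis $n_0<n$ holds for all $\rho$ as soon as some node and all its neighbours belong to $\mathcal N_1$ only. Indeed, the unit vector $\mathbf e$ of this node satisfies $\widehat A^1\mathbf e=\widetilde A^1\mathbf e=B_1\mathbf e$. It is thus $B_1$-orthogonal, and hence $\widehat A^1$-orthogonal, to $V_{1,\tau\gamma}$. Since also $R_jAR_1^T\mathbf e=0$ for $j\ne1$, we have $R_1^T\mathbf e\in\Vp$.

With $\tilde E=E/s$ for any fixed $s\ne1$, the condition number of the original hybrid GenEO-2 method is therefore at least $c\rho(1-s)^2/(k_0\gamma)$. That of the modified method is bounded independently of $\rho$.
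\end{remark}

\section{Optimal Correction Formulas}
\label{sec:optimal}

Since \eqref{eq:spec} is sharp, a better estimate can only come from a different correction formula. In this section $m<L$ and $\alpha<\beta$. Let $C_\nu$ be the Chebyshev polynomial of degree $\nu\ge1$. For $\kappa>1$, set
\[
\sigma(\kappa):=\frac{\kappa+1}{\kappa-1}\,,\qquad\Phi_\nu(\kappa):=\frac{C_\nu(\sigma(\kappa))+1}{C_\nu(\sigma(\kappa))-1}\,.
\]
Thus $\Phi_1(\kappa)=\kappa$ and $\Phi_2(\kappa)=(\kappa+1)^2/(4\kappa)$. Recall that a polynomial of degree at most $\nu$ which is bounded by $1$ on $[-1,1]$ is bounded by $|C_\nu|$ on the rest of the real line~\cite{Rivlin:1990}. By an affine change of variables, if $\deg p\le\nu$ and $a\le p\le b$ on $[x_0,x_1]$ with $0<x_0<x_1$, then
\begin{equation}
\label{eq:cheb}
\Big|p(0)-\frac{a+b}2\Big|\le\frac{b-a}2\,C_\nu(\sigma(x_1/x_0))\,.
\end{equation}

\begin{definition}[Chebyshev correction formula]
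For $d\ge1$, let
\[
g_d(s):=C_d\Big(\frac{\beta+\alpha-2s}{\beta-\alpha}\Big)\Big/C_d(\sigma(\beta/\alpha))\,,\qquad f_d:=L\,(1-g_d^2)\,.
\]
\end{definition}
We have $I-L^{-1}M_{f_d,g_d}^{-1}A=g_d(\tP)(I-T/L)g_d(\tP)$. Up to the factor $L$, the preconditioner therefore consists of $d$ coarse steps, one damped one-level step and $d$ further coarse steps. For $d=1$, with $\omega:=2/(\alpha+\beta)$, it maps $\mathbf F$ to $\bU^{(3)}$, where
\begin{align*}
\bU^{(1)}&=\omega\,Z\tilde E^{-1}Z^T\mathbf F\,,\\
\bU^{(2)}&=\bU^{(1)}+L^{-1}M^{-1}(\mathbf F-A\bU^{(1)})\,,\\
\bU^{(3)}&=\bU^{(2)}+\omega\,Z\tilde E^{-1}Z^T(\mathbf F-A\bU^{(2)})\,.
\end{align*}
Like~\eqref{eq:hybrid}, this takes two coarse solves, two products with $A$ and one application of $M^{-1}$.

\begin{theorem}[One application of the one-level preconditioner]
\label{th:opt1}
Let $(f,g)$ be a correction formula with $\deg f\le2d$ and $\deg g\le d$. Suppose that an interval $[c,C]$, $c>0$, contains the spectrum of $M_{f,g}^{-1}A$ for all admissible data. Then
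\begin{equation}
\label{eq:opt1}
\frac Cc\ge\frac Lm\,\Phi_{2d}(\beta/\alpha)\,.
\end{equation}
Equality is achieved by $(f_d,g_d)$: for all admissible data, in particular for GenEO and modified GenEO-2,
\begin{equation}
\label{eq:optspec}
\frac m{\Phi_{2d}(\beta/\alpha)}\le\lambda(M_{f_d,g_d}^{-1}A)\le L\,.
\end{equation}
\end{theorem}
\begin{proof}
We write $\sigma=\sigma(\beta/\alpha)$.

\smallskip
$\bullet$ The Chebyshev formula\\
Here $\psi\equiv L$. The matrix $K(s)$ has trace $L+m(1-g_d(s)^2)$ and determinant $Lm(1-g_d(s)^2)$, so that $\varphi=m(1-g_d^2)$. On $[\alpha,\beta]$ we have $1-g_d^2\ge1-C_d(\sigma)^{-2}$. This number equals $1/\Phi_{2d}(\beta/\alpha)$ because $C_{2d}=2C_d^2-1$. Theorem~\ref{th:main} gives~\eqref{eq:optspec}.

\smallskip
$\bullet$ Lower bound\\
Take $A=I_2$, $Z=(1,0)^T$ and $\tilde E=1/s$ with $s\in[\alpha,\beta]$. For $M^{-1}=L\,I_2$, the preconditioned matrix is $\mathrm{diag}(\psi(s),L)$. For $M^{-1}=ww^T$ with $w=(\sqrt{L-m},\sqrt m)^T$, it is $K(s)$. Both choices are admissible, hence
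\begin{equation}
\label{eq:three}
L\le C\,,\qquad f(s)\le C\,,\qquad\lambda_{min}(K(s))\ge c\qquad(\alpha\le s\le\beta)\,.
\end{equation}
The rest of the proof uses only~\eqref{eq:three}.

The last inequality implies that $c\le m$ and that $p(s):=\chi_s(c)$ is nonnegative on $[\alpha,\beta]$. By~\eqref{eq:chi}, $p$ is a polynomial of degree at most $2d$ such that
\[
0\le p\le(C-c)(m-c)\ \text{ on }[\alpha,\beta]\,,\qquad p(0)=-c\,(L-c)\,.
\]
Let $\eta:=(C_{2d}(\sigma)-1)/2$. Inequality~\eqref{eq:cheb} yields $c(L-c)\le\eta(C-c)(m-c)$. Since $c\le m<L$, this forces $c<m$ and
\begin{equation}
\label{eq:ratio}
\frac Cc\ge1+\frac{L-c}{\eta\,(m-c)}\,.
\end{equation}
Set $c_*:=m\eta/(1+\eta)=m/\Phi_{2d}(\beta/\alpha)$, so that $\eta(m-c_*)=c_*$. If $c\le c_*$, then $C/c\ge L/c_*$ because $C\ge L$. If $c>c_*$, then, since the right hand side of~\eqref{eq:ratio} increases with $c$,
\[
\frac Cc\ge1+\frac{L-c_*}{c_*}=\frac L{c_*}\,.
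\]
In both cases we obtain~\eqref{eq:opt1}.
\end{proof}

\begin{remark}
Let $L\ge1$, $\beta=1$ and $\alpha\to0$. The sharp estimate for the hybrid formula is $c_R/c_T\sim L^2/(m\alpha)$, whereas that of $(f_1,g_1)$ is equivalent to $L/(4m\alpha)$. At equal cost, the gain is thus $4k_0$ for GenEO and $4k_0\gamma$ for GenEO-2.
\end{remark}

\begin{remark}
By~\eqref{eq:cheb}, every correction formula with $\deg g\le d$ has $\bar g\ge1/C_d(\sigma(\beta/\alpha))$, with equality for $g_d$. For fixed $\alpha<\beta$, estimate~\eqref{eq:original} then shows that a number of coarse solves of order $\log\mu$ is necessary and sufficient to keep $\kappa_\circ$ bounded with the original GenEO-2 local solvers.
\end{remark}

Local solves are parallel, and one may hope to make up for a poor coarse solver by applying $M^{-1}$ many times. The next theorem gives the exact limit of this strategy. It covers every way of interleaving the two kinds of solves with fixed coefficients.

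\begin{theorem}[Any number of applications]
\label{th:opt2}
Let $\Pi$ be a real polynomial in two noncommuting variables, without constant term, whose monomials contain the second variable at most $\nu$ times. Suppose that $c>0$ and that, for all admissible data and all $\bU$,
\[
c\,\|\bU\|_A^2\le(\Pi(T,\tP)\bU,\bU)_A\le C\,\|\bU\|_A^2\,.
\]
Then
\begin{equation}
\label{eq:opt2}
\frac Cc\ge\Phi_\nu\Big(\frac{L\beta}{m\alpha}\Big)\,.
\end{equation}
Equality is achieved by a polynomial $\Pi$ for which $\Pi(T,\tP)$ is $A$-symmetric.
\end{theorem}
\begin{proof}
$\bullet$ Lower bound\\
For $t>0$ and $r\ge0$, take
\[
A=I_2\,,\qquad M^{-1}=\mathrm{diag}(0,L)\,,\qquad Z=(\sqrt t,\sqrt r)^T\,,\qquad\tilde E=1\,.
\]
Then $\tP=ZZ^T$, and the data are admissible if $\alpha\le t+r\le\beta$ and $Lt\ge m(t+r)$. These linear conditions hold at $(t,r)=(\alpha m/L,\alpha-\alpha m/L)$ and at $(\beta,0)$. They thus hold on the segment that joins these points, along which $r$ is an affine function of $t$.

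Consider the $(1,1)$ entry of a monomial in $T$ and $\tP$. It is zero if the monomial begins or ends with $T$. Otherwise the monomial is $\tP T^{j_1}\tP\cdots T^{j_{k-1}}\tP$ with $1\le k\le\nu$ and $j_i\ge0$, and the entry is
\[
t\,\prod_{i=1}^{k-1}Z^TT^{j_i}Z\,,\qquad\text{where }Z^TZ=t+r\ \text{ and }\ Z^TT^jZ=L^jr\ \text{ for }j\ge1\,.
\]
Along the segment, the $(1,1)$ entry of $\Pi(T,\tP)$ is therefore given by a polynomial $p(t)$ of degree at most $\nu$ with $p(0)=0$. By hypothesis, $c\le p\le C$ on $[\alpha m/L,\beta]$. Inequality~\eqref{eq:cheb} gives $C+c\le(C-c)\,C_\nu(\sigma(L\beta/(m\alpha)))$, which is~\eqref{eq:opt2}.

\smallskip
$\bullet$ Equality\\
Let $K_1:=I-(I-T/L)(I-\tP/\beta)(I-T/L)$. We have $0\preceq I-\tP/\beta\preceq I-(\alpha/\beta)P_0$. By~\eqref{eq:twogrid} and $0\preceq I-T/L\preceq I$, the spectrum of $K_1$ lies in $[m\alpha/(L\beta),1]$. Let $q$ be the Chebyshev polynomial of degree $\nu$ for this interval, normalized by $q(0)=1$. Then $I-q(K_1)$ has the required form. Its spectrum lies in $[1-\delta,1+\delta]$ with $\delta=1/C_\nu(\sigma(L\beta/(m\alpha)))$, and $(1+\delta)/(1-\delta)$ is the right hand side of~\eqref{eq:opt2}.
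\end{proof}

\begin{remark}
If $\kappa=\coth^2x$, then $\Phi_\nu(\kappa)=\coth^2(\nu x)$. From $\tanh(\nu x)\le\nu\tanh x$ and $\sinh(\nu x)\ge\nu\sinh x$ we get
\[
\kappa/\nu^2\le\Phi_\nu(\kappa)\le1+(\kappa-1)/\nu^2\,.
\]
For fixed $\nu$, the product of $L/m$ and $\beta/\alpha$ is thus unavoidable. For $\nu=2d$, the ratio of the bounds \eqref{eq:opt1} and \eqref{eq:opt2} is at most $1+(\nu^2-1)\alpha/\beta$. When the coarse solver is poor, extra local solves hardly improve the worst case.
\end{remark}

\section{Annex}
\label{sec:annex}

The extremal data used above are algebraic. We show here that a finite element problem with its GenEO coarse space comes close to them.

Let $\ell\ge3$ and $J\ge3$ be integers. Take $a_\Omega(u,v)=\int u'v'$ on $\Omega=(0,J\ell)$, with $u(0)=0$ and a natural condition at $J\ell$. We use piecewise linear elements with nodes at the integers. Let $I_j:=((j-1)\ell,j\ell)$. The subdomain $\Omega_1$ is the union of the $I_j$ with $j$ odd, and $\Omega_2$ is the union of those with $j$ even. The partition of unity equals $1/2$ at the nodes $j\ell$, $1\le j<J$, and $1$ elsewhere. All local matrices are block diagonal, so the method is the same as with one subdomain per interval. We have $k_0=2$ and $k_1=1$, and we choose
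\[
\tau:=\frac{\ell+2}4\,,\qquad\text{so that}\qquad L=2\,,\quad m=\frac4{\ell+2}<1\,.
\]

\begin{theorem}[Sharpness for a Poisson problem]
\label{th:poisson}
Let $(f,g)$ be a correction formula and let $\tilde E=E/s$, with $s>0$ and $f(s)>0$. For the GenEO method above,
\[
\lim_{J\to\infty}\lambda_{max}(M_{f,g}^{-1}A)=\max(L,\psi(s))\,,
\]
\[
\varphi(s)\le\limsup_{J\to\infty}\lambda_{min}(M_{f,g}^{-1}A)\le\frac{2\tau-1}{2\tau-2}\,\varphi(s)\,.
\]
Moreover, suppose that the hypothesis of Theorem~\ref{th:opt1} is made only for these problems, with $J\ge3$ and $s\in[\alpha,\beta]$. Then $C/c\ge(2\tau-1)\,\Phi_{2d}(\beta/\alpha)$, while $(f_d,g_d)$ achieves $2\tau\,\Phi_{2d}(\beta/\alpha)$.
\end{theorem}
\begin{proof}
$\bullet$ The coarse space\\
Let $2\le j\le J-1$, let $v=(v_0,\dots,v_\ell)$ be a vector of nodal values on $\overline{I_j}$, and let $\delta_k:=v_k-v_{k-1}$. The two quadratic forms of Definition~\ref{def:geneo} are
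\[
\widetilde a(v)=\sum_{k=1}^\ell\delta_k^2\,,\qquad
\widehat a(v)=\frac{v_1^2+v_{\ell-1}^2}2+\frac{\delta_1^2+\delta_\ell^2}2+\sum_{k=2}^{\ell-1}\delta_k^2\,.
\]
The constant vector has an infinite eigenvalue. If $v$ is $\widehat a$-orthogonal to it, then $v_1+v_{\ell-1}=0$ and
\[
\frac{v_1^2+v_{\ell-1}^2}2=\frac{(v_{\ell-1}-v_1)^2}4\le\frac{\ell-2}4\sum_{k=2}^{\ell-1}\delta_k^2\,.
\]
Hence $\widehat a(v)\le\tau\,\widetilde a(v)$, and only the constant is selected. The same holds for $j=J$, where $\widehat a(v)=(v_1^2+\delta_1^2)/2+\sum_{k\ge2}\delta_k^2$ and orthogonality to the constant means $v_1=0$.

Since $u(0)=0$, a finite element function is determined by its slopes. For $1\le j<J$, let $\xi_j$ have slope $1$ on the two cells adjacent to the node $j\ell$ and slope $0$ elsewhere. By the above, $V_0$ is spanned by the $\xi_j$ and by the contributions of $I_1$, which are supported in $[0,\ell+1]$. For $2\le j\le J$, let $\zeta_j$ have slope $1$ on the $\ell-2$ inner cells of $I_j$ and slope $0$ elsewhere. Then $\zeta_j\in\Vp$.

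\smallskip
$\bullet$ Test vectors\\
The vectors
\[
\bX:=\frac{\sum_j\xi_j}{\sqrt{2(J-1)}}\,,\qquad\bX':=\frac{\sum_j(-1)^j\xi_j}{\sqrt{2(J-1)}}\,,\qquad\bY:=-\frac{\sum_j\zeta_j}{\sqrt{(\ell-2)(J-1)}}
\]
have unit energy. The form $(T\bU,\bU)_A$ is a sum of $J$ terms, one per interval. For $2\le j\le J-1$, the local space consists of the functions whose slopes have zero sum and vanish outside the $\ell+2$ cells that meet $\overline{I_j}$. The $j$-th term is therefore $\sum\delta^2-(\sum\delta)^2/(\ell+2)$, where $\delta$ runs over the slopes of $\bU$ on these cells.

If these slopes equal $a$ on the four outer cells and $b$ on the others, this term is $m(\ell-2)(a-b)^2$. For our test vectors, the terms $j=1$ and $j=J$ are $O(1/J)$. Set $L':=2-m$, so that $L'-m=m(\ell-2)/2>0$. As $J\to\infty$, we obtain
\[
\big(T(x\bX+y\bY),x\bX+y\bY\big)_A\longrightarrow\big(\sqrt{L'-m}\;x+\sqrt m\;y\big)^2\,.
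\]
For $\bX'$ the local sums of slopes vanish, so that $(T\bX',\bX')_A\to2$. Finally, the basis function of the node $2\ell$ lies in $\Vp$ and in the ranges of both $P_1$ and $P_2$.

Since $\tP=sP_0$, we deduce three facts. The number $2$ is an eigenvalue of $M_{f,g}^{-1}A$. The Rayleigh quotient of this operator at $\bX'$ tends to $\psi(s)$. The matrix of its quadratic form in the basis $(\bX,\bY)$ tends to $K'(s)$, defined by~\eqref{eq:K} with $L'$ in place of $L$.

\smallskip
$\bullet$ Conclusion\\
The first two facts and Theorem~\ref{th:main} give the limit of $\lambda_{max}$. The third fact and Theorem~\ref{th:main} give $\varphi(s)\le\limsup\lambda_{min}\le\varphi^*$, where $\varphi^*:=\lambda_{min}(K'(s))$. If $g(s)=0$, then $\varphi^*=\varphi(s)$. Otherwise, we use that $(f(s)-\lambda)(m-\lambda)$ decreases on $(0,\min(f(s),m)]$, an interval that contains $\varphi(s)$ and $\varphi^*$. The two characteristic equations~\eqref{eq:chi} then give $\varphi^*(L'-m)\le\varphi(s)(L-m)$, and $(L-m)/(L'-m)=(2\tau-1)/(2\tau-2)$.

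For the last assertion, note that the three facts do not depend on the sign of $f(s)$. They imply \eqref{eq:three} with $L'$ in place of $L$. The proof of Theorem~\ref{th:opt1} then yields $C/c\ge(L'/m)\,\Phi_{2d}(\beta/\alpha)$, and $L'/m=2\tau-1$.
\end{proof}

The example also covers GenEO-2. With $B_i=\widehat A^i$, $\gamma=1$ and the lower threshold equal to $4/(\ell+2)$, its coarse space, its one-level preconditioner and its constants $m$, $L$ are those of the GenEO method above.

\begin{thebibliography}{99}

\bibitem{AlDaas:2021}
H.~Al~Daas, L.~Grigori, P.~Jolivet, and P.-H. Tournier.
\newblock A multilevel Schwarz preconditioner based on a hierarchy of robust coarse spaces.
\newblock {\em SIAM J. Sci. Comput.}, 43(3), 2021.

\bibitem{Axelsson:1989}
O.~Axelsson and P.~S. Vassilevski.
\newblock Algebraic multilevel preconditioning methods, I.
\newblock {\em Numer. Math.}, 56:157--177, 1989.

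\bibitem{Bastian:2021}
P.~Bastian, R.~Scheichl, L.~Seelinger, and A.~Strehlow.
\newblock Multilevel spectral domain decomposition.
\newblock arXiv:2106.06404, 2021.

\bibitem{Bootland:2020}
N.~Bootland, V.~Dolean, F.~Nataf, and P.-H. Tournier.
\newblock Two-level DDM preconditioners for positive Maxwell equations.
\newblock arXiv:2012.02388, 2020.

\bibitem{Dolean:2015}
V.~Dolean, P.~Jolivet, and F.~Nataf.
\newblock {\em An Introduction to Domain Decomposition Methods: Algorithms, Theory, and Parallel Implementation}.
\newblock SIAM, 2015.

\bibitem{Haferssas:2017}
R.~Haferssas, P.~Jolivet, and F.~Nataf.
\newblock An additive Schwarz method type theory for Lions's algorithm and a symmetrized optimized restricted additive Schwarz method.
\newblock {\em SIAM J. Sci. Comput.}, 39(4):A1345--A1365, 2017.

\bibitem{Mandel:1993}
J.~Mandel.
\newblock Balancing domain decomposition.
\newblock {\em Comm. Numer. Methods Engrg.}, 9:233--241, 1993.

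\bibitem{Nataf:2020}
F.~Nataf.
\newblock Mathematical analysis of robustness of two-level domain decomposition methods with respect to inexact coarse solves.
\newblock arXiv:1912.13225, 2019.

\bibitem{Nataf:2024}
F.~Nataf and E.~Parolin.
\newblock Coarse spaces for non-symmetric two-level preconditioners based on local extended generalized eigenproblems.
\newblock arXiv:2404.02758, 2024.

\bibitem{Notay:2007}
Y.~Notay.
\newblock Convergence analysis of perturbed two-grid and multigrid methods.
\newblock {\em SIAM J. Numer. Anal.}, 45(3):1035--1044, 2007.

\bibitem{Rivlin:1990}
T.~J. Rivlin.
\newblock {\em Chebyshev Polynomials}.
\newblock Wiley, second edition, 1990.

\bibitem{Spillane:2021}
N.~Spillane.
\newblock GenEO spectral coarse spaces in SPD domain decomposition.
\newblock arXiv:2104.00280, 2021.

\bibitem{Spillane:2014}
N.~Spillane, V.~Dolean, P.~Hauret, F.~Nataf, C.~Pechstein, and R.~Scheichl.
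\newblock Abstract robust coarse spaces for systems of PDEs via generalized eigenproblems in the overlaps.
\newblock {\em Numer. Math.}, 126(4):741--770, 2014.

\bibitem{Tang:2009}
J.~M. Tang, R.~Nabben, C.~Vuik, and Y.~A. Erlangga.
\newblock Comparison of two-level preconditioners derived from deflation, domain decomposition and multigrid methods.
\newblock {\em J. Sci. Comput.}, 39(3):340--370, 2009.

\bibitem{Xu:2022}
X.~Xu and C.-S. Zhang.
\newblock Convergence analysis of inexact two-grid methods: A theoretical framework.
\newblock arXiv:2007.12747, 2020.

\bibitem{Zhao:2013}
T.~Zhao.
\newblock A spectral analysis of subspace enhanced preconditioners.
\newblock arXiv:1304.2010, 2013.

\end{thebibliography}

\end{document}
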